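\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tg}{\widetilde{g}}

\begin{document}

\title{A local semicircle law for the matching polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the rescaled zeros of the matching polynomial of an arbitrary simple $d$-regular graph follow the semicircle law down to the optimal scale $1/d$. The estimate holds at every vertex and at every energy, uniformly in the size of the graph.
\end{abstract}

\section{Introduction}

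Let $V$ be a finite set, and let $S=(S_{uv})_{u,v\in V}$ be a symmetric matrix such that
\begin{equation}\label{eq:S}
S_{vv}=0~,\qquad 0\le S_{uv}\le \frac1d~,\qquad \sum_u S_{uv}=1~,
\end{equation}
where $d\geq1$. The main example is $1/d$ times the adjacency matrix of a simple $d$-regular graph. The matching polynomial of $S$ is
\[
\mu(z)=\sum_M(-1)^{|M|}\,z^{|V|-2|M|}\prod_{\{u,v\}\in M}S_{uv}~,
\]
the sum being over all collections $M$ of disjoint pairs in $V$. Up to a change of variable, it is the partition function of the monomer--dimer model. It is also the expected characteristic polynomial of a Hermitian matrix with independent centred entries of variances $S_{uv}$ (Godsil and Gutman \cite{GG}).

Let $\mu_v$ be the same polynomial with the vertex $v$ removed. Heilmann and Lieb \cite{HL} proved that
\[
\frac{\mu_v(z)}{\mu(z)}=\int\frac{d\rho_v(t)}{z-t}
\]
for a probability measure $\rho_v$ on $[-2,2]$. Since $\mu'=\sum_v\mu_v$, the average of $\rho_v$ over $v$ is the normalised counting measure of the zeros of $\mu$. This is the matching measure of Ab\'ert, Csikv\'ari, Frenkel, and Kun \cite{ACFK}.

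As $d\to\infty$, the measure $\rho_v$ converges weakly to the semicircle law
\[
d\rho_{\rm sc}(t)=\frac1{2\pi}\sqrt{4-t^2}\,dt~.
\]
We ask down to what scale this approximation is valid if nothing is known about $S$ except (\ref{eq:S}). For the complete graph $K_{d+1}$ the measure $\rho_v$ consists of $d+1$ equal atoms, so one can not go below $1/d$.

\begin{thm*}
There is an absolute constant $C$ such that, for every $S$ satisfying (\ref{eq:S}), every $v\in V$, and every $z=E+i\eta$ with $\eta>0$,
\begin{equation}\label{eq:main}
\left|\int\frac{d\rho_v(t)}{z-t}-\int\frac{d\rho_{\rm sc}(t)}{z-t}\right|\le\frac{C}{d\eta}~.
\end{equation}
\end{thm*}

\begin{cor*}
For every $v\in V$ and every interval $I\subset[-2,2]$,
\begin{equation}\label{eq:count}
|\rho_v(I)-\rho_{\rm sc}(I)|\le\frac{C\log(2+d|I|)}{d}~.
\end{equation}
The same bound holds with $\rho_v(I)$ replaced by the proportion of the zeros of $\mu$ lying in $I$.
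\end{cor*}

The atoms of $K_{d+1}$ show that $C$ in (\ref{eq:main}) can not be replaced by a quantity tending to zero as $d\to\infty$.

Godsil \cite{G} identified $\rho_v$ with the spectral measure of the tree of self-avoiding paths starting at $v$. The weak convergence follows from his formula for the moments. For dense random graphs, the limiting semicircle law is also discussed in \cite{CFHH}. At distance $\eta$ from the bulk of the spectrum, the relevant paths have length about $1/\eta$, and a path of length $t$ may have lost up to $t$ of its $d$ continuations. If these losses are estimated in absolute value, the resulting error is of order $1/(d\eta^2)$, which is of no use for $\eta\le d^{-1/2}$.

Kahn and Kim \cite{KK} reached this threshold at the point $z=id^{-1/2}$. They proved that a uniformly chosen matching of a $d$-regular graph misses any given vertex with probability $(1+o(1))d^{-1/2}$, which means that the left-hand side of (\ref{eq:main}) tends to zero at that point. (Lee \cite{L} showed that the analogous statement for linear hypergraphs is false.) We do not know of a published local law for arbitrary regular graphs on scales below $d^{-1/2}$.

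The error term $1/(d\eta)$ is familiar from the local law of Erd\H{o}s, Knowles, Yau, and Yin \cite{EKYY} for random matrices with variance profile $S$. There $d$ is at least a power of $|V|$, and the admissible range of $\eta$ depends on the norm of a resolvent of $S$. No such conditions appear in (\ref{eq:main}).

In this note we follow Kahn and Kim in studying the recursion for $\mu_v/\mu$ along a random self-avoiding path, by means of martingales. At each step we compare the recursion with the mean-field problem for the part of the graph which has not yet been visited. This absorbs the loss of continuations. The mean-field equation is the quadratic vector equation of \cite{AEK}; at positive activities, Yin and Zhang \cite{YZ} use its solution as a reference point in an algorithm for counting matchings. The errors are propagated using the hyperbolic metric, as in the work of Froese, Hasler, and Spitzer \cite{FHS}.

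The main difficulty arises near $E=0$, where eigenvalues of $S$ close to $-1$ make the mean-field equation unstable. We show that a typical path hardly excites the unstable modes.

\vspace{2mm}\noindent
Section~\ref{s:rec} introduces the approximation, and Section~\ref{s:stab} estimates its error in one step. The additional bounds needed near $E=0$ are proved in Section~\ref{s:del}. In Section~\ref{s:walk} the errors are summed along the random path. The theorem and the corollary are deduced in Section~\ref{s:pf}, and Section~\ref{s:rem} contains two remarks.

\section{The recursion, and its mean-field approximation}\label{s:rec}

Put $\zeta=-iz=\eta-iE$. For $U\subset V$ let
\[
Z^U=\sum_M\zeta^{|V\setminus U|-2|M|}\prod_{\{u,w\}\in M}S_{uw}~,
\]
where $M$ runs over the matchings of $V\setminus U$. Once $U$ is given, sums over vertices are taken over $V\setminus U$ unless otherwise indicated, and $\sum_{\{u,w\}}$ is a sum over unordered pairs. We write $U+v$ for $U\cup\{v\}$.

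A {\em state} is a pair $(U,v)$ with $v\notin U$. Set $g^U_v=Z^{U+v}/Z^U$. Sorting the matchings by the partner of $v$, we get
\begin{equation}\label{eq:rec}
\frac1{g_v^U}=\zeta+\sum_{u\neq v}S_{uv}\,g_u^{U+v}~.
\end{equation}
By induction on $|V\setminus U|$, $g^U_v$ is a holomorphic map of the half-plane $\mathbb H=\{\Re\zeta>0\}$ into itself. So is the root $m=m(\zeta)\in\mathbb H$ of $1/m=\zeta+m$. The theorem asserts that $|g_v^\varnothing-m|\le C/(d\eta)$.

Until Section~\ref{s:pf} we assume that $|E|\le3$ and $0<\eta\le1$. Denote
\[
\alpha=\Re m~,\qquad\gamma=|1+m^2|=|m|\,|z^2-4|^{1/2}~,\qquad\epsilon=\frac1{d\gamma\eta}~.
\]
Here and below $C,c$ are positive absolute constants. The explicit formula for $m$ gives
\begin{equation}\label{eq:m}
c\le|m|<1~,\qquad c\eta\le\alpha\le\gamma\le2~,\qquad
\alpha\asymp\begin{cases}\gamma~,&|E|\le2~,\\ \eta/\gamma~,&|E|\ge2~.\end{cases}
\end{equation}
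In particular, $\gamma$ and $\alpha\gamma$ are comparable to increasing functions of $\eta$. Considering $|E|\le1$ and $|E|>1$ separately, we also obtain
\begin{equation}\label{eq:small}
\frac1{d\gamma|\zeta|}\le C\epsilon\alpha~.
\end{equation}

We shall use two small absolute constants $a$ and $\epsilon_*$, chosen in this order, and we assume that $\epsilon\le\epsilon_*$. The constants $C,c$ do not depend on $\epsilon_*$. They depend on $a$ only in part 3 of Proposition~\ref{p:walk} and in Section~\ref{s:pf}.

Let $\dist$ be the hyperbolic distance in $\mathbb H$, and let
\[
\Delta(b,b')=\frac{|b-b'|^2}{\Re b\,\Re b'}=4\sinh^2\frac{\dist(b,b')}2~.
\]
Both are invariant under $b\mapsto1/b$.

\begin{lemma}\label{l:hyp}
For $b_u,b'_u\in\mathbb H$ and $s_u\ge0$,
\[
\Delta\Big(\zeta+\sum_us_ub_u,\ \zeta+\sum_us_ub'_u\Big)
\le\frac{\sum_us_u\,\Re b'_u\;\Delta(b_u,b'_u)}{\eta+\sum_us_u\,\Re b'_u}~.
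\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\Big|\sum_us_u(b_u-b_u')\Big|^2\le\Big(\sum_us_u\Re b_u\Big)\Big(\sum_us_u\Re b_u'\,\Delta(b_u,b_u')\Big)~.\qedhere
\]
\end{proof}

The mean-field equation on $V\setminus U$ is
\begin{equation}\label{eq:mf}
\zeta x_w+\sum_uS_{uw}x_ux_w=1~,\qquad x_w\in\mathbb H\qquad(w\notin U)~.
\end{equation}
It has at most one solution: given two, apply Lemma~\ref{l:hyp} at a vertex maximising $\Delta(x_w,x'_w)$. We denote the solution by $x^U$, and shall construct it whenever it is needed. Note that $x^\varnothing\equiv m$. With the principal branch of the logarithm, set
\[
\Phi^U(y)=\sum_{\{u,w\}}S_{uw}y_uy_w+\sum_w(\zeta y_w-\log y_w-1)~,\qquad F^U=\Phi^U(x^U)~.
\]
Our approximation to $g_v^U$ is
\[
\tg^{\,U}_v=\exp(F^{U+v}-F^U)~.
\]
Its failure to satisfy (\ref{eq:rec}) is measured by
\[
\beta(U,v)=\dist(\tg^{\,U}_v,\widehat g^{\,U}_v)~,\qquad\text{where}\quad
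\frac1{\widehat g^{\,U}_v}=\zeta+\sum_{u\ne v}S_{uv}\,\tg_u^{\,U+v}~.
\]

\section{Stability of the mean-field equation}\label{s:stab}

For vectors $f,r$ on $V\setminus U$, write $r(f)=\sum_wr_wf_w$, and define
\begin{gather*}
\cE(f)=\cE^U(f)=\sum_{\{u,w\}}S_{uw}|f_u+f_w|^2+|\zeta|\sum_w|f_w|^2~,\\
|r|_*=\sup_{\cE(f)=1}|r(f)|~,\qquad[r]=\|r\|_\infty+\frac{|r|_*}{\gamma\sqrt{d|\zeta|}}~.
\end{gather*}
The {\em residual} of a vector $y$ is $r_w=1-\zeta y_w-\sum_uS_{uw}y_uy_w$.

\begin{lemma}\label{l:stab}
There exists $0<c_0<1/10$ with the following property. If $y$ has residual $r$, and $\|y-m\|_\infty+[r]\le c_0\alpha$, then $x^U$ exists and has the form $x^U_w=y_we^{\theta_w}$, where
\[
\|\theta\|_\infty\le C[r]~,\qquad\cE(\theta)^{1/2}\le\frac{C|r|_*}\gamma~.
\]
Moreover, $|F^U-\Phi^U(y)|\le C|r|_*^2/\gamma$.
\end{lemma}

\begin{proof}
Equation (\ref{eq:mf}) reads $L\theta+\mathcal N(\theta)=r$, where
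\[
(L\theta)(f)=\sum_{\{u,w\}}S_{uw}y_uy_w(\theta_u+\theta_w)(f_u+f_w)+\zeta\sum_wy_w\theta_wf_w~,
\]
and $\mathcal N(\theta)$ is given by the same formula with $t\mapsto e^t-1-t$ applied to $\theta_u+\theta_w$ and to $\theta_w$.

Suppose first that $y\equiv m$ and $\|\theta\|_2=1$. Then $\cE(\theta)=s+|\zeta|$ for some $0\le s\le2$, and
\[
(L\theta)(\bar\theta)=sm^2+\zeta m=\Big(1-\frac s2\Big)(1-m^2)+\frac s2(1+m^2)~.
\]
Since $|m|<1$, the angle between $1-m^2=\zeta m$ and $1+m^2$ is acute. Hence
\[
|(L\theta)(\bar\theta)|\ge c\gamma\,\cE(\theta)~.
\]
Replacing $m$ by $y$ changes the left-hand side by at most $Cc_0\gamma\cE(\theta)$, so the inequality persists with a smaller $c$. Thus $L$ is invertible, and $\cE(\theta)^{1/2}\le C|L\theta|_*/\gamma$.

Next, $(L\theta)_w=(1-r_w)\theta_w+y_w\sum_uS_{uw}y_u\theta_u$, and the last term is bounded by $C\|\theta\|_2/\sqrt d$. Therefore the norm
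\[
|\theta|_\circ=\|\theta\|_\infty+\big(\cE(\theta)/(d|\zeta|)\big)^{1/2}
\]
satisfies $|\theta|_\circ\le C[L\theta]$. For $\|\theta\|_\infty,\|\theta'\|_\infty\le1$, the Cauchy--Schwarz inequality gives
\[
[\mathcal N(\theta)-\mathcal N(\theta')]\le C\gamma^{-1}(\|\theta\|_\infty+\|\theta'\|_\infty)\,|\theta-\theta'|_\circ~.
\]
As $[r]\le c_0\gamma$, the map $\theta\mapsto L^{-1}(r-\mathcal N(\theta))$ is a contraction of a ball $|\theta|_\circ\le C[r]$. At its fixed point $\|ye^\theta-m\|_\infty\le Cc_0\alpha<\alpha$, so $ye^\theta=x^U$.

The bound for $\cE(\theta)$ follows from $|\mathcal N(\theta)|_*\le C\|\theta\|_\infty\cE(\theta)^{1/2}$. Finally, by Taylor's formula and the equation for $\theta$,
\[
\Phi^U(ye^\theta)-\Phi^U(y)=-\tfrac12r(\theta)+O\big(\|\theta\|_\infty\cE(\theta)\big)=O(|r|_*^2/\gamma)~.\qedhere
\]
\end{proof}

Call $U$ {\em good} if $x^U$ exists and $\|x^U-m\|_\infty\le c_0\alpha/2$. Let $(U,v)$ be a state with $U$ good, and write $x=x^U$. For $A=\{v\}$ or $A=\{v,u\}$, the restriction of $x$ to $V\setminus(U\cup A)$ has residual
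\[
r^A_w=\sum_{b\in A}S_{bw}x_bx_w~.
\]
Its norms are computed on $V\setminus(U\cup A)$. We have
\begin{equation}\label{eq:rA}
\|r^A\|_\infty\le\frac Cd~,\qquad|r^A|_*^2\le\frac{\|r^A\|_2^2}{|\zeta|}\le\frac C{d|\zeta|}~.
\end{equation}

\begin{lemma}\label{l:step}
In this setting the vectors $x^{U\cup A}$ exist, and
\begin{equation}\label{eq:tg}
\tg_v^{\,U}=x_ve^{\omega_v}~,\qquad\tg_u^{\,U+v}=x_ue^{\omega_{vu}-\omega_v}~,
\end{equation}
where
\begin{equation}\label{eq:omega}
|\omega_A|\le\frac C\gamma\Big(\frac1d+|r^A|_*^2\Big)\le C\epsilon\alpha~.
\end{equation}
The numbers (\ref{eq:tg}) lie within $\alpha/2$ of $m$, and
\begin{equation}\label{eq:beta}
\beta(U,v)\le\frac C{\alpha\gamma}\Big(\frac1d+\sum_{u\ne v}S_{uv}|r^{vu}|_*^2\Big)~.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:small}) and (\ref{eq:rA}), $[r^A]\le C\epsilon\alpha$, so Lemma~\ref{l:stab} applies to the restriction of $x$. By (\ref{eq:mf}), the quantity
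\[
\Phi^{U\cup A}(x)-\Phi^U(x)-\sum_{b\in A}\log x_b
\]
equals $0$ if $A=\{v\}$, and $S_{uv}x_ux_v$ if $A=\{v,u\}$. Hence
\[
\omega_A=F^{U\cup A}-F^U-\sum_{b\in A}\log x_b
\]
satisfies (\ref{eq:tg}) and (\ref{eq:omega}). Using (\ref{eq:mf}) again,
\[
\frac{\tg_v^{\,U}}{\widehat g_v^{\,U}}-1=\zeta x_v(e^{\omega_v}-1)+\sum_{u\ne v}S_{uv}x_ux_v(e^{\omega_{vu}}-1)~.
\]
This is $O(\epsilon\alpha)$, so both $\tg_v^{\,U}$ and $\widehat g_v^{\,U}$ lie in the disc of radius $\alpha/2$ about $m$. In this disc $\dist(b,b')\le C|b-b'|/\alpha$. Since $|\zeta\omega_v|\le C/(d\gamma)$, we obtain (\ref{eq:beta}).
\end{proof}

Away from $E=0$ no further information about $U$ is needed.

\begin{lemma}\label{l:away}
If $|E|>1$ and $|U|\le ad\alpha\gamma$, then $U$ is good, and $\beta(U,v)\le C/(d\alpha\gamma)$ for every $v\notin U$.
\end{lemma}

\begin{proof}
The vector $y\equiv m$ has residual $r_w=m^2\sum_{u\in U}S_{uw}$. Thus $\|r\|_\infty\le|U|/d$ and $\|r\|_2\le|U|/\sqrt d$. Since $|\zeta|\ge1$, we get $[r]\le Ca\alpha$, and $U$ is good by Lemma~\ref{l:stab}. The second claim follows from (\ref{eq:rA}) and (\ref{eq:beta}).
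\end{proof}

\section{Removal of a vertex}\label{s:del}

In this section $|E|\le1$, so that $\alpha\asymp\gamma\asymp1$ and $\epsilon\asymp1/(d\eta)$. All the removed sets have at most $2ad+3$ elements. Hence the remaining degrees
\[
\pi_w=\sum_{u\notin U}S_{uw}
\]
lie between $1-Ca\ge3/4$ and $1$.

The Markov matrix $P(w,u)=S_{wu}/\pi_w$ on $V\setminus U$ is a self-adjoint contraction for the scalar product $\langle f,f'\rangle=\sum\pi_wf_w\overline{f'_w}$. Put
\begin{equation}\label{eq:Q}
Q(f)=\langle(1+\eta-P^2)f,f\rangle=\sum_w\min_{b\in\mathbb C}\sum_uS_{uw}|f_u-b|^2+\eta\langle f,f\rangle~.
\end{equation}
Taking $b=\mp f_w$, we see that for either sign
\begin{equation}\label{eq:QE}
Q(f)\le2\sum_{\{u,w\}}S_{uw}|f_u\pm f_w|^2+\eta\|f\|_2^2~;
\end{equation}
in particular, $Q\le2\cE$. On real vectors $q$ we use the dual Euclidean norm
\[
\|q\|^2=\sup_{Q(f)=1}|q(f)|^2=\max_{f\ \rm real}\big(2q(f)-Q(f)\big)~.
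\]
It is a decreasing function of $\eta$. The probability vectors $\nu_w=P(w,\cdot)$ satisfy $\|\nu_w\|^2\le C/(d\eta)\le C\epsilon$.

The vector
\[
h_w=1-\sum_u\frac{S_{uw}}{\pi_u}
\]
records how far $P$ is from being doubly stochastic; it vanishes if $U=\varnothing$. To a state we attach the vector
\[
q(U,v)=h+\nu_v~.
\]

Fix a state $(U,v)$. Primes will refer to the set $U+v$, and $\Av$, $\Var$ will denote the mean and variance over a vertex $u$ with law $\nu_v$. Define
\[
\bar\nu=\Av\nu_u'~,\qquad\xi_u=\nu'_u-\bar\nu~,\qquad
\kappa=\kappa(U,v)=\frac1d+\Av\|\xi_u\|'^{\,2}\le C\epsilon~.
\]
For a vector $q$ on $V\setminus U$, let $Tq$ be its restriction to $V\setminus(U+v)$ plus $q_v\bar\nu$. By (\ref{eq:Q}), restriction does not increase the quadratic form: $Q'(f)\le Q(f)$.

\begin{lemma}\label{l:del}\hfill
\begin{enumerate}
\item $\Var f_u\le C\kappa\,Q'(f)$ for every $f$ on $V\setminus(U+v)$.
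\item $\|Tq\|'\le(1+C\kappa)\|q\|$ for every real $q$ on $V\setminus U$.
\item $\|\bar\nu\|'^{\,2}\ge\|\nu_v\|^2-C/d$.
\item $q(U+v,u)=Tq(U,v)+\xi_u-e$, where $e=\sum_wS_{vw}\,\xi_w/\pi_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $f_u=\nu'_u(P'f)+((1-P'^2)f)_u$. The variance of the first term is
\[
\Av|\xi_u(P'f)|^2\le\kappa\,Q'(P'f)\le\kappa\,Q'(f)~.
\]
The variance of the second is at most $Cd^{-1}\|(1-P'^2)f\|_2^2\le Cd^{-1}Q'(f)$.

2. Given $f$ on $V\setminus(U+v)$, extend it by $f_v=\bar\nu(f)$, so that $(Tq)(f)=q(f)$. In (\ref{eq:Q}) take $b=\nu'_w(f)$ for $w\ne v$, and $b=\Av f_u$ for $w=v$. This gives
\[
Q(f)\le Q'(f)+\Av|\xi_u(f)|^2+\Var f_u+\eta|f_v|^2+\eta\Av|f_u|^2~.
\]
The last two terms are at most $Cd^{-1}Q'(f)$, because the entries of $\bar\nu$ and $\nu_v$ are $O(1/d)$. By part 1, $Q(f)\le(1+C\kappa)Q'(f)$, and the claim follows by duality.

3. Let $n_w=\nu_v(w)/\pi_w\le C/d$. The vectors $\nu_v$ and $\nu_vP$ have densities $n$ and $Pn$ with respect to $\pi$. Therefore
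\[
\|\nu_v\|^2-\|\nu_vP\|^2=\big\langle(1-P^2)(1+\eta-P^2)^{-1}n,n\big\rangle\le\langle n,n\rangle\le C/d~.
\]
The maximum defining $\|\nu_vP\|^2$ is attained at $f=(1+\eta-P^2)^{-1}Pn$, and $\|f\|_\infty\le\|n\|_\infty/\eta\le1$. The $\ell^1$ distance between $\bar\nu=\Av\nu'_u$ and $\nu_vP=\Av\nu_u$ is at most $C/d$. Hence
\[
\|\bar\nu\|'^{\,2}\ge2\bar\nu(f)-Q'(f)\ge2(\nu_vP)(f)-Q(f)-C/d=\|\nu_vP\|^2-C/d~.
\]

4. Since $1/\pi'_w-1/\pi_w=S_{vw}/(\pi_w\pi_w')$, we have on $V\setminus(U+v)$
\[
h'=h+\nu_v-\sum_w\frac{S_{vw}}{\pi_w}\,\nu'_w=h+\nu_v-(1-h_v)\bar\nu-e~.
\]
Add $\nu_u'=\bar\nu+\xi_u$, and note that $\nu_v(v)=0$.
\end{proof}

Part 4 will show that $q$ is almost a martingale along our random path. Part 3 will bound its quadratic variation. The next lemma says that control of $q$ suffices for the mean-field approximation. Set
\[
K=a\sqrt{d\eta}~,\qquad\sigma=\sigma(U,v)=\kappa(U,v)+\Av\kappa(U+v,u)\le C\epsilon~.
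\]
Since $\epsilon_*$ is chosen after $a$, we may assume that $K\ge1$.

\begin{lemma}\label{l:centre}
Suppose that $|U|\le2ad$ and $\|q(U,v)\|\le2K$. Then $U$ is good, and
\[
\beta(U,v)\le C\sigma~,\qquad\Var\tg_u^{\,U+v}\le C\sigma K^2~,\qquad\|e\|'\le C\sigma K~.
\]
\end{lemma}

\begin{proof}
We have $\|h\|\le3K$. Let $\phi_w=1/\pi_w$. Since $\sum_w(1-\pi_w)\le|U|$,
\[
\|\phi-1\|_\infty\le Ca~,\qquad\eta\|\phi-1\|_2^2\le Ca\eta|U|\le CK^2~.
\]
Summation by parts gives
\begin{equation}\label{eq:h}
h(f)=\sum_{\{u,w\}}S_{uw}(\phi_u-\phi_w)(f_u-f_w)~.
\end{equation}
Let $D=\sum_{\{u,w\}}S_{uw}(\phi_u-\phi_w)^2=h(\phi-1)$. By (\ref{eq:QE}), $D\le3K(2D+CK^2)^{1/2}$. Consequently,
\begin{equation}\label{eq:D}
D+Q(\phi-1)\le CK^2~.
\end{equation}

We apply Lemma~\ref{l:stab} to $y_w=\sqrt{\phi_w}\,m(\zeta\sqrt{\phi_w})$, which solves $\zeta y_w+\pi_wy_w^2=1$. As $|E|\sqrt{\phi_w}$ stays away from $2$, $y_w$ is a Lipschitz function of $\phi_w$, with an absolute constant. The residual is $r_w=\sum_uS_{uw}y_w(y_w-y_u)$. Hence $\|y-m\|_\infty+\|r\|_\infty\le Ca$, and
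\[
2r(f)=\sum_{\{u,w\}}S_{uw}\Big\{(y_u^2-y_w^2)(f_u-f_w)+(y_u-y_w)^2(f_u+f_w)\Big\}~.
\]
Substitute $y_w^2=\phi_w-\zeta\phi_wy_w$ in the first term. By (\ref{eq:h}) and (\ref{eq:D}),
\[
|r(f)|\le|h(f)|+C\sqrt D\,\big(|\zeta|\,\|f\|_2+\cE(f)^{1/2}\big)\le CK\,\cE(f)^{1/2}~.
\]
Thus $|r|_*\le CK$ and $[r]\le Ca$. Lemma~\ref{l:stab} shows that $U$ is good, and that $x=x^U=ye^\theta$ with $Q(\theta)\le2\cE(\theta)\le CK^2$. By part 1 of Lemma~\ref{l:del},
\begin{equation}\label{eq:varx}
\Var\phi_u\le C\kappa K^2~,\qquad\Var x_u\le C(\Var\phi_u+\Var\theta_u)\le C\kappa K^2~.
\end{equation}
Since $e=\pi_v\Av(\phi_u\xi_u)$ and $\Av\xi_u=0$, the Cauchy--Schwarz inequality gives $\|e\|'\le C\kappa K$.

Now we estimate $r^{vu}$. Let $f$ be a vector on $V\setminus(U+v+u)$ with $\cE^{U+v+u}(f)=1$, and extend it by $f_u=0$. Then $\|f\|_2^2\le1/|\zeta|$, so
\[
\cE'(f)\le1+\frac1{d|\zeta|}\le2~,\qquad|\nu_v(f)|+|\nu_u'(f)|\le\frac C{\sqrt{d|\zeta|}}~.
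\]
In the expression
\[
r^{vu}(f)=\sum_{w\ne v}S_{vw}x_vx_wf_w+\sum_{w\ne v}S_{uw}x_ux_wf_w~,
\]
the coefficients of each sum add up to $1+O(|\zeta|)$, by (\ref{eq:mf}). Replace $f_w$ by $\nu_v(f)$ in the first sum, and by $\nu'_u(f)$ in the second. Part 1 of Lemma~\ref{l:del}, for the states $(U,v)$ and $(U+v,u)$, bounds the errors:
\[
r^{vu}(f)=\nu_v(f)+\nu'_u(f)+O\big(\kappa^{1/2}+\kappa(U+v,u)^{1/2}\big)~.
\]
Moreover,
\[
\nu_v(f)+\nu_u'(f)=\xi_u(f)+\nu_v(f+P'f)~,\qquad|\nu_v(f+P'f)|^2\le\frac Cd\,\cE'(f)~.
\]
It follows that $|r^{vu}|_*^2\le C\big(\|\xi_u\|'^{\,2}+\kappa+\kappa(U+v,u)\big)$, and therefore $\Av|r^{vu}|_*^2\le C\sigma$.

The bound for $\beta$ now follows from (\ref{eq:beta}). By (\ref{eq:omega}), $\Av|\omega_{vu}|^2\le C\sigma$. Together with (\ref{eq:tg}) and (\ref{eq:varx}), this proves the bound for the variance.
\end{proof}

\section{A self-avoiding walk}\label{s:walk}

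We return to the range $|E|\le3$. From a state $(U,v)$ with $U$ good, move to $(U+v,u)$ with probability
\begin{equation}\label{eq:p}
p_u=\frac{S_{uv}\,\Re\tg_u^{\,U+v}}{\eta+\sum_wS_{wv}\,\Re\tg_w^{\,U+v}}~.
\end{equation}
With the remaining probability the walk dies. By Lemma~\ref{l:step} and (\ref{eq:m}), the probability of death is at least $c\eta/\alpha$.

Denote the state at time $t$ by $(U_t,v_t)$, and the conditional expectation given the first $t$ steps by $\EE_t$. We write $\beta_t=\beta(U_t,v_t)$, and similarly for other functions of the state; all of them are set to zero when the walk is dead. Let
\[
\ell=\big\lceil d\alpha\gamma\sqrt\epsilon\,\big\rceil=\Big\lceil\frac\alpha{\eta\sqrt\epsilon}\Big\rceil~.
\]

\begin{prop}\label{p:walk}
Let $|U_0|+\ell\le ad\alpha\gamma$. If $|E|\le1$, assume also that $\|q_0\|\le K$. There is a stopping time $1\le\tau\le\ell$ with the following properties.
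\begin{enumerate}
\item For $t<\tau$ the walk is alive and $U_t$ is good.
\item $\sum_{s<\tau}\beta_s\le C$, and $\EE_t\sum_{t\le s<\tau}\beta_s\le C\epsilon$ for every $t$.
\item The walk is alive at time $\tau$ with probability at most $C\epsilon^2$.
\item If $|E|\le1$, then $\|q_\tau\|\le2K$.
\end{enumerate}
\end{prop}

\begin{proof}
For any stopping time satisfying part 1, the lower bound on the probability of death implies
\begin{equation}\label{eq:life}
\EE_t(\tau-t)_+\le\frac{C\alpha}\eta~,\qquad
\mathbb P\{\tau=\ell,\ \text{alive at time }\ell\}\le e^{-c/\sqrt\epsilon}\le C\epsilon^2~.
\end{equation}
If $|E|>1$, let $\tau$ be the minimum of $\ell$ and the time of death. All the claims follow from Lemma~\ref{l:away} and (\ref{eq:life}).

Let $|E|\le1$. Consider a step from a state with $\|q\|\le2K$, so that Lemma~\ref{l:centre} applies. The probability of death is at most $C\eta$, and $p_u\ge c\,\nu_v(u)$. Given survival, the next vertex has law
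\[
\bar p_u=\nu_v(u)\,\frac{\Re\tg_u^{\,U+v}}{\Av\Re\tg_u^{\,U+v}}\in\Big[\frac{\nu_v(u)}3,\ 3\nu_v(u)\Big]~.
\]
Since $\Av\xi_u=0$, the Cauchy--Schwarz inequality and Lemma~\ref{l:centre} show that $\bar\xi=\sum_u\bar p_u\xi_u$ satisfies
\begin{equation}\label{eq:drift}
\|\bar\xi\|'\le C\sigma K~.
\end{equation}
Put $\Sigma_t=\sum_{s<t}\sigma_s$, and define vectors $N_t$ on $V\setminus U_t$ by
\[
N_0=0~,\qquad N_{t+1}=TN_t+\xi_{v_{t+1}}-\bar\xi~.
\]
Here $T$, $\xi$ and $\bar\xi$ belong to the state at time $t$, and $N_{t+1}=0$ if the walk dies. The norm of a vector is always taken on its own vertex set. Let $\tau$ be the first time $t$ at which the walk is dead, or $t=\ell$, or $\Sigma_t>a$, or $\|N_t\|>K/4$.

We check by induction that $\|q_t\|\le2K$ for $t\le\tau$. Suppose that this holds before time $t$. The last step changes $\Sigma$ by at most $C\epsilon$, and the vectors $\xi_u$ have norm at most $C\sqrt\epsilon$. Hence
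\[
\Sigma_t\le2a~,\qquad\|N_t\|\le(1+C\epsilon)K/4+C\sqrt\epsilon\le K/2~.
\]
By parts 2 and 4 of Lemma~\ref{l:del}, Lemma~\ref{l:centre} and (\ref{eq:drift}), for $s<t$
\[
\|q_{s+1}-N_{s+1}\|+K\le(1+C\sigma_s)\big(\|q_s-N_s\|+K\big)~.
\]
Thus $\|q_t-N_t\|\le(2e^{2Ca}-1)K\le3K/2$ if $a$ is small. This completes the induction. The walk is therefore defined up to time $\tau$, and parts 1 and 4 hold.

To prove part 2, let $R_t=\|\nu_{v_t}\|^2$, so that $0\le R_t\le C\epsilon$. For $t<\tau$,
\[
\sum_u\bar p_u\|\nu_u'\|'^{\,2}\ge\|\bar\nu\|'^{\,2}-2\|\bar\nu\|'\,\|\bar\xi\|'+\tfrac13\Av\|\xi_u\|'^{\,2}~.
\]
By (\ref{eq:drift}), the middle term is at most $C\sqrt\epsilon\,\sigma_tK\le Ca\sigma_t$ in absolute value. Death reduces the expectation by at most $C\eta\epsilon\le C/d$. Part 3 of Lemma~\ref{l:del} now gives
\[
\EE_tR_{t+1}\ge R_t+\tfrac13\kappa_t-Ca\sigma_t-C/d~.
\]
Sum this inequality up to $\tau$, and use (\ref{eq:life}):
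\[
\EE_t\sum_{t\le s<\tau}\kappa_s\le C\epsilon+Ca\,\EE_t\sum_{t\le s<\tau}\sigma_s~.
\]
On the other hand, $\sigma_s\le\kappa_s+C\,\EE_s\kappa_{s+1}$, and $\kappa_\tau\le C\epsilon$. For small $a$ we conclude that
\begin{equation}\label{eq:sum}
\EE_t\sum_{t\le s<\tau}\sigma_s\le C\epsilon~.
\end{equation}
Since $\beta_s\le C\sigma_s$ and $\Sigma_\tau\le2a$, part 2 follows.

It remains to prove part 3. Applying (\ref{eq:sum}) twice,
\[
\EE\,\Sigma_\tau^2\le2\,\EE\sum_{t<\tau}\sigma_t\,\EE_t\sum_{t\le s<\tau}\sigma_s\le C\epsilon^2~.
\]
Given survival, $\xi_{v_{t+1}}-\bar\xi$ has mean zero. Therefore, for $t<\tau$,
\[
\EE_t\|N_{t+1}\|^2\le e^{C\sigma_t}\|N_t\|^2+3\sigma_t~.
\]
Thus $e^{-C\Sigma_t}\|N_t\|^2-3\Sigma_t$, stopped at $\tau$, is a supermartingale, and $\EE\|N_\tau\|^2\le C\epsilon$. As $K^2\asymp a^2/\epsilon$, Chebyshev's inequality yields
\[
\mathbb P\{\Sigma_\tau>a\}+\mathbb P\{\|N_\tau\|>K/4\}\le C\epsilon^2/a^2~.
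\]
Together with (\ref{eq:life}), this is part 3.
\end{proof}

\section{Proof of the theorem}\label{s:pf}

For the walk of Proposition~\ref{p:walk}, let $\Delta_t=\Delta(g^{U_t}_{v_t},\tg^{\,U_t}_{v_t})$. By Lemma~\ref{l:step}, this is defined for all $t\le\tau$, and $|\tg^{\,U_t}_{v_t}-m|\le\alpha/2$ as long as the walk is alive.

\begin{lemma}\label{l:iter}
$\Delta_0\le C\epsilon^2+C\,\EE\Delta_\tau$.
\end{lemma}

\begin{proof}
Let $t<\tau$. By (\ref{eq:rec}), (\ref{eq:p}) and Lemma~\ref{l:hyp},
\[
\Delta(g^{U_t}_{v_t},\widehat g^{\,U_t}_{v_t})\le\EE_t\Delta_{t+1}~.
\]
The triangle inequality for $\dist$, and the bound $\sinh(s+s')\le e^{s'}(\sinh s+s')$ for $s,s'\ge0$, give
\[
\Delta_t^{1/2}\le e^{\beta_t/2}\big(\beta_t+(\EE_t\Delta_{t+1})^{1/2}\big)~.
\]
Set $X_t=\Delta_t^{1/2}\exp(\frac12\sum_{s<t}\beta_s)$. The exponential factor is bounded, so $X_t\le C\beta_t+(\EE_tX_{t+1}^2)^{1/2}$. Define
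\[
Y_\tau=0~,\qquad Y_t=\beta_t+(\EE_tY_{t+1}^2)^{1/2}\quad(t<\tau)~.
\]
By Minkowski's inequality and backward induction,
\[
X_t\le CY_t+(\EE_tX_\tau^2)^{1/2}~.
\]
Let $Y^*$ be the maximum of $Y_t$ over the finitely many times and trajectories. The definition of $Y_t$ implies $Y_t^2\le\EE_tY_{t+1}^2+2\beta_tY^*$. Summing, and using part 2 of the proposition, we get $Y_t^2\le C\epsilon Y^*$. Hence $Y^*\le C\epsilon$.
\end{proof}

We first prove (\ref{eq:main}) when $|E|\le3$, $\eta\le1$, and $\epsilon\le\bar\epsilon$, where $\bar\epsilon$ is a sufficiently small absolute constant. The term $\Delta_\tau$ is bounded by descending from large $\eta$, as is customary in proofs of local laws.

Keep $E$ fixed, put $\eta_j=4^j\eta$, and let $J\geq1$ be the first index with $\eta_J>1$. A subscript $j$ on a parameter means that it is evaluated at $\eta_j$. By the remark after (\ref{eq:m}), for $j<J$
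\[
\epsilon_j\le C4^{-j}\bar\epsilon\le\epsilon_*~,\qquad
\sum_{i\le j}\ell_i\le C\sqrt{\bar\epsilon}\,d\alpha_j\gamma_j\le ad\alpha_j\gamma_j~.
\]
Let $\mathcal A_j$ be the set of states with $|U|\le\sum_{i<j}\ell_i$. If $|E|\le1$ and $j<J$, we require in addition that $\|q\|\le K_j$, the norm being taken at $\eta_j$. The state $(\varnothing,v)$ belongs to every $\mathcal A_j$.

For $j<J$, Proposition~\ref{p:walk} applies at $\zeta_j$ to any initial state in $\mathcal A_j$. If the walk is alive at time $\tau$, its state belongs to $\mathcal A_{j+1}$, because $2K_j=K_{j+1}$ and the norm decreases with $\eta$. Let
\[
B_j=\max_{(U,w)\in\mathcal A_j}\exp\dist\big(g^U_w(\zeta_j),m(\zeta_j)\big)~.
\]
By the Schwarz--Pick lemma, each of $g_w^U$ and $m$ moves a distance at most $\log4$ when $\zeta_j$ is replaced by $\zeta_{j+1}$. Since $\Delta\le e^{\dist}\le\Delta+2$, we have $\Delta_\tau\le CB_{j+1}$. Lemma~\ref{l:iter} and part 3 of the proposition give
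\begin{equation}\label{eq:boot}
\Delta_0\le C\epsilon_j^2B_{j+1}~,\qquad\text{whence}\qquad B_j\le C+C\epsilon_j^2B_{j+1}~.
\end{equation}

At $\zeta_J$, both $1/g_w^U$ and $1/m$ have real part at least $1$ and bounded modulus, by (\ref{eq:rec}). So $B_J\le C$. For small $\bar\epsilon$, (\ref{eq:boot}) then shows that all the $B_j$ are bounded by an absolute constant.

Now use the first inequality of (\ref{eq:boot}) with $j=0$ and the state $(\varnothing,v)$. It gives $|g_v^\varnothing-\tg_v^{\,\varnothing}|\le C\epsilon\alpha$. Since $x^\varnothing\equiv m$, Lemma~\ref{l:step} gives $|\tg_v^{\,\varnothing}-m|\le C\epsilon\alpha$. Therefore
\[
|g_v^\varnothing-m|\le C\epsilon\alpha=\frac{C\alpha}{d\gamma\eta}\le\frac C{d\eta}~.
\]

Next, let $|E|\le3$, $\eta\le1$, and $\epsilon>\bar\epsilon$. The left-hand side of (\ref{eq:main}) never exceeds $2/\eta$, so we may assume that $d$ is large. By continuity, there is $\eta'\in(\eta,1)$ at which $\epsilon=\bar\epsilon$. At $\zeta'=\eta'-iE$ the theorem has been proved, and $\alpha\le\gamma=1/(d\eta'\bar\epsilon)$. Hence both $m$ and $g_v^\varnothing$ have real part at most $C/(d\eta')$ there. Each of these functions has the form $G(\zeta)=\int d\rho(t)/(\zeta+it)$ with $\rho\ge0$. As $|\zeta+it|\ge(\eta/\eta')|\zeta'+it|$,
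\[
|G(\zeta)-G(\zeta')|\le\frac{\eta'}\eta\int\frac{\eta'\,d\rho(t)}{|\zeta'+it|^2}=\frac{\eta'}\eta\,\Re G(\zeta')\le\frac C{d\eta}~.
\]
This proves (\ref{eq:main}) for all $|E|\le3$, $0<\eta\le1$.

Finally, let $f(z)=\int d(\rho_v-\rho_{\rm sc})(t)/(z-t)$. The function $(z^2-9)f(z)$ is holomorphic outside $[-2,2]$ and bounded at infinity. We have shown that it is $O(1/d)$ on the boundary of the rectangle $|\Re z|\le3$, $|\Im z|\le1$. By the maximum principle, the same bound holds outside the rectangle. Since $|z^2-9|\ge3\eta$, the theorem follows.
\qed

\begin{proof}[Proof of the corollary]
By (\ref{eq:main}) with $\eta=1/d$, every interval of length $1/d$ has $\rho_v$-measure at most $C/d$. The same is true for $\rho_{\rm sc}$, so we may assume that $|I|\ge1/d$.

Let $\chi$ be the convolution of $\mathbf 1_I$ with the Poisson kernel of width $1/d$. At distance $s$ from the nearer endpoint of $I$,
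\[
|\chi-\mathbf 1_I|\le C\min\Big(1,\ \frac1{ds},\ \frac{|I|}{ds^2}\Big)~.
\]
Summing over intervals of length $1/d$, we see that $\mathbf 1_I$ can be replaced by $\chi$ at a cost allowed by (\ref{eq:count}). Next,
\[
\int\chi\,d(\rho_v-\rho_{\rm sc})=-\frac1\pi\,\Im\int_If(E+i/d)\,dE~.
\]
Replace the segment of integration by the other three sides of the rectangle $I\times[1/d,|I|]$. By (\ref{eq:main}), the integral over these sides is at most $C(1+\log(d|I|))/d$ in absolute value.
\end{proof}

\section{Two concluding remarks}\label{s:rem}

{\bf i.} On the imaginary axis the theorem has a probabilistic meaning. Choose a matching $M$ of a simple $d$-regular graph on $n$ vertices with probability proportional to $\lambda^{|M|}$. The vertex $v$ is uncovered with probability $\zeta g_v^\varnothing(\zeta)$, where $\zeta=(\lambda d)^{-1/2}$. By (\ref{eq:main}), this probability equals
\[
\frac2{1+\sqrt{1+4\lambda d}}+O(1/d)~,
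\]
uniformly in $\lambda>0$. The variance of $|M|$ is $\frac14\sum_v\zeta\,\partial_\zeta(\zeta g_v^\varnothing)$, so Cauchy's estimate determines it up to $O(n/d)$. For $\lambda=1$ we obtain $d^{-1/2}+O(1/d)$ and $n/(4\sqrt d)+O(n/d)$. The leading terms are those of Kahn and Kim \cite{KK}.

\vspace{1mm}\noindent
{\bf ii.} By the corollary, the Kolmogorov distance between $\rho_v$ and $\rho_{\rm sc}$ is $O(d^{-1}\log d)$ for $d\geq2$. For $K_{d+1}$ it is at least $1/(2d+2)$. The logarithm comes from integrating (\ref{eq:main}) over $\eta$, and we do not know whether it is needed.

\begin{thebibliography}{99}

\bibitem{ACFK} M.~Ab\'ert, P.~Csikv\'ari, P.~E.~Frenkel, G.~Kun,
Matchings in Benjamini--Schramm convergent graph sequences,
Trans.\ Amer.\ Math.\ Soc.\ 368 (2016), 4197--4218.

\bibitem{AEK} O.~Ajanki, L.~Erd\H{o}s, T.~Kr\"uger,
Quadratic vector equations on complex upper half-plane,
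Mem.\ Amer.\ Math.\ Soc.\ 261 (2019).

\bibitem{CFHH} P.~Csikv\'ari, P.~E.~Frenkel, J.~Hladk\'y, T.~Hubai,
Chromatic roots and limits of dense graphs,
Discrete Math.\ 340 (2017), 1129--1135.

\bibitem{EKYY} L.~Erd\H{o}s, A.~Knowles, H.-T.~Yau, J.~Yin,
The local semicircle law for a general class of random matrices,
Electron.\ J.\ Probab.\ 18 (2013), no.~59.

\bibitem{FHS} R.~Froese, D.~Hasler, W.~Spitzer,
Absolutely continuous spectrum for the Anderson model on a tree: a geometric proof of Klein's theorem,
Commun.\ Math.\ Phys.\ 269 (2007), 239--257.

\bibitem{G} C.~D.~Godsil,
Matchings and walks in graphs,
J.\ Graph Theory 5 (1981), 285--297.

\bibitem{GG} C.~D.~Godsil, I.~Gutman,
On the matching polynomial of a graph,
in: Algebraic Methods in Graph Theory (Szeged, 1978), North-Holland, 1981, 241--249.

\bibitem{HL} O.~J.~Heilmann, E.~H.~Lieb,
Theory of monomer-dimer systems,
Commun.\ Math.\ Phys.\ 25 (1972), 190--232.

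\bibitem{KK} J.~Kahn, J.~H.~Kim,
Random matchings in regular graphs,
Combinatorica 18 (1998), 201--226.

\bibitem{L} H.~Lee,
Random matchings in linear hypergraphs,
arXiv:2406.06421.

\bibitem{YZ} Y.~Yin, X.~Zhang,
Deterministic approximate counting beyond bounded degree,
arXiv:2611.41741.

\end{thebibliography}
\end{document}
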